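\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem*{ter}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{quest}{Question}
\newtheorem{opr}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\renewcommand\phi{\varphi}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dt}{\,d^{\times}t}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the interpolation of integer-valued polynomials over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
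\maketitle

\begin{abstract}
Which rings contain $n+1$ points at which one can test whether a polynomial of degree $n$ is integer-valued? We show that $\Z[i]$ does so exactly for $n=0,1,2,3,5,6$. We also show that a ring of $\Sigma$-integers of a global field $K$ does so for infinitely many $n$ if and only if $K$ is $\Q$ or $\F_q(T)$, and for all $n$ if and only if it is a localization of $\Z$ or $\F_q[T]$. Finally, we answer Schinzel's question on complete residue systems in the negative for every number field other than $\Q$.
\end{abstract}

\section{Introduction}

Let $A$ be a domain, not a field, with quotient field $K$. A polynomial $f\in K[x]$ is \emph{integer-valued} if $f(A)\subset A$. A set $S\subset A$ is \emph{$n$-universal} if the conditions $\deg f\leq n$ and $f(S)\subset A$ force $f$ to be integer-valued. Such a set has at least $n+1$ elements, and it is called \emph{$n$-optimal} when it has exactly $n+1$. The classical example is $\{0,1,\dots,n\}\subset\Z$. A sequence whose first $n+1$ terms form an $n$-optimal set for every $n$ is a \emph{simultaneous P-ordering}. Bhargava \cite{Bh} found one in $\F_q[T]$ and asked which other rings have one.

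Wood \cite{Wood} excluded the rings of integers of imaginary quadratic fields. Volkov and Petrov \cite{VP} proved that $\Z[i]$ has no $n$-optimal sets for large $n$, and noted that it has them for $n=1,2,3,5$ but not for $n=4$. Byszewski, Fr\k{a}czyk and Szumowicz \cite{BFS} extended the non-existence theorem to all imaginary quadratic fields, and constructed $n$-universal sets of $n+2$ elements in every Dedekind domain. The strongest earlier result is due to Fr\k{a}czyk and Szumowicz \cite{FS}: the ring of integers of a number field $K\ne\Q$ has no $n$-optimal sets for large $n$. Orderings in some function fields were studied by Adam \cite{Adam}.

The survey \cite{Sz} lists the case of curves over finite fields as open. It also lists Schinzel's problem of 1969: can the ring of integers of a number field $K\neq\Q$ contain a \emph{Schinzel sequence}, that is, a sequence whose first $|A/\fa|$ terms form a complete residue system modulo $\fa$ for every non-zero ideal $\fa$? It was known that such a field cannot be quadratic (Wantu\l a), has class number one (Was\'en) and is norm-Euclidean (Frisch); see \cite{Sz}.

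In what follows $K$ is a global field. If it is a function field, $\F_q$ is its full field of constants. We fix a finite set $\Sigma$ of $r\geq1$ places containing all archimedean ones, and $A$ is the ring of elements integral outside $\Sigma$. The absolute values $|\cdot|_v$ are normalized as in the product formula, and $\|x\|=\prod_{v\in\Sigma}|x|_v$. For a non-zero ideal we put $\|\fa\|=|A/\fa|$, so that $\|xA\|=\|x\|$.

Our results are the following.

\begin{teor}\label{T1}
The ring $\Z[i]$ contains an $n$-optimal set if and only if $n\in\{0,1,2,3,5,6\}$.
\end{teor}

\begin{teor}\label{T2}
Let $K$ be neither $\Q$ nor a rational function field. Then $A$ has no $n$-optimal sets for large $n$. Moreover, there is $c=c(A)>0$ such that for large $N$ and any distinct $x_1,\dots,x_N\in A$
$$
\Bigl\|\prod_{i<j}(x_i-x_j)\Bigr\|\geq e^{cN^2}\,\|\mathfrak{d}_N\|,
$$
where the ideal $\mathfrak{d}_N$ is the greatest common divisor of all such products.
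\end{teor}

\begin{teor}\label{T3}
Let $K=\F_q(T)$. Then $A$ has $n$-optimal sets for infinitely many $n$. If $\Sigma$ contains a place of degree one, then $A$ has a simultaneous P-ordering. Otherwise $A$ has no $q^m$-optimal sets for large $m$.
\end{teor}

\begin{teor}\label{T4}
Let $K\neq\Q$ be a number field. There is $c=c(A)>0$ such that every large enough finite set $S\subset A$ contains $x,y$ with $\|x-y\|>(1+c)|S|$. In particular, $A$ has no Schinzel sequence.
\end{teor}

Theorems \ref{T2} and \ref{T3} answer Bhargava's question for all rings $A$ as above, as well as the question on curves from \cite{Sz}.

\begin{cor}
The ring $A$ has $n$-optimal sets for infinitely many $n$ if and only if $K$ is $\Q$ or a rational function field. It has them for all large $n$ if and only if it has a simultaneous P-ordering, and this happens exactly when $A$ is a localization of $\Z$ or of a polynomial ring $\F_q[T]$.
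\end{cor}

By \cite{BFS}, whenever there is no $n$-optimal set the least size of an $n$-universal set is $n+2$. So Theorem \ref{T1} determines this size in $\Z[i]$ for every $n$.

\section{Proof of Theorem \ref{T1}}

We begin with facts valid in any ring $A$ as above. Throughout, $S\subset A$ has $N=n+1$ elements.

\begin{opr}
The \emph{volume} of $S=\{x_1,\dots,x_N\}$ is $V(S)=\prod_{i<j}(x_i-x_j)$, defined up to sign. The \emph{potential} and the \emph{energy} of $S$ are
$$
U_S(x)=\sum_{y\in S,\ y\neq x}\log\|x-y\|,\qquad I(S)=\sum_{x\in S}U_S(x)=2\log\|V(S)\|.
$$
\end{opr}

\begin{opr}
The set $S$ is \emph{almost uniformly distributed} modulo an ideal of norm $t$ if each residue class contains $\lfloor N/t\rfloor$ or $\lceil N/t\rceil$ of its points.
\end{opr}

The letter $\fq$ always denotes a prime power $\fp^k$ with $k\geq1$, and $\Lambda(\fq)=\log\|\fp\|$. Put
$$
b(x)=\{x\}(1-\{x\}),\qquad \phi(x)=x^2-x+b(x).
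$$
Thus $\phi$ is the convex function which equals $k(k-1)$ at each integer $k$ and is linear in between. Put also
$$
F(n)=\sum_{\fq}\Lambda(\fq)\Bigl\lfloor\frac n{\|\fq\|}\Bigr\rfloor,\qquad
I_N=2\sum_{k=0}^{N-1}F(k)=\sum_\fq\Lambda(\fq)\,\|\fq\|\,\phi\Bigl(\frac N{\|\fq\|}\Bigr).
$$
The next lemma comes from \cite{VP,BFS}. We recall the proof.

\begin{lem}\label{vol}
We have $I(S)\geq I_N=2\log\|\mathfrak d_N\|$, and the following are equivalent: {\rm(a)} $S$ is $n$-optimal; {\rm(b)} $S$ is almost uniformly distributed modulo every $\fq$; {\rm(c)} $I(S)=I_N$.
\end{lem}

\begin{proof}
The energy is the sum over $\fq$ of $\Lambda(\fq)$ times the number of ordered pairs of distinct points congruent modulo $\fq$. This number is at least $\|\fq\|\phi(N/\|\fq\|)$, with equality exactly for the almost uniform distribution. For one prime $\fp$ equality can be reached for all $\fp^k$ at once. This gives the first claim, and shows that each of (b), (c) holds if and only if $V(S)$ divides the volume of every $N$-element set.

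Let $Q_y$, $y\in S$, be the Lagrange basis polynomials. Then $Q_y(x)=\pm V((S\setminus\{y\})\cup\{x\})/V(S)$ for $x\notin S$, and $V(S')=\pm V(S)\det(Q_y(x))_{y\in S,x\in S'}$ for $|S'|=N$. So the divisibility holds if and only if all $Q_y$ are integer-valued, which is (a).
\end{proof}

Now let $A=\Z[i]$. The sets $\{0\}$, $\{0,1\}$, $\{0,1,i\}$, $\{0,1,i,1+i\}$ and $\{0,1,2,i,1+i,2+i\}$ are optimal \cite{VP}. So is
$$
\{0,\ 1,\ -1,\ i,\ -i,\ 1+i,\ 1-i\}.
$$
Indeed, its differences have norm at most $5$, so only the moduli $1+i$, $2$ and $2\pm i$ have to be checked. The sizes of the classes are $(3,4)$, $(1,2,2,2)$ and $(1,1,1,2,2)$ respectively.

To exclude other $N$ we symmetrize, as in \cite{VP}; here it is convenient to use the classical two-point symmetrization. Let $z_0=(1+i)/4$. Among the optimal sets of $N$ points choose $S$ with the least $\sum_{z\in S}|z-z_0|^2$. Take a horizontal or vertical mirror whose reflection preserves $\Z[i]$. Move every point of $S$ separated from $z_0$ by the mirror to its image, if the image is vacant. The collection of distances between the points of $S$ in two orbits of the reflection changes only if each orbit contains one such point and these two points lie on opposite sides. In that case the distance decreases. So the new set is optimal by Lemma \ref{vol}, and by the choice of $S$ no point has moved.

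Write $e_0,e_1,e_2,\ldots$ for $0,1,-1,2,-2,\ldots$, and $[a,b]$ for $e_a+ie_b$. We have shown that
\begin{equation}\label{young}
[a,b]\in S,\quad a'\leq a,\quad b'\leq b\quad\Longrightarrow\quad[a',b']\in S.
\end{equation}
The set $P_k=\{[a,b]:a,b<k\}$ is a $k\times k$ square of lattice points. Call an integer $k\geq2$ \emph{admissible} if it is a power of $2$ or of a prime congruent to $3$ modulo $4$. Such $k$ generates a prime power in $\Z[i]$, and
\begin{equation}\label{sandwich}
N\geq k^2\ \Longrightarrow\ P_k\subset S,\qquad N\leq k^2\ \Longrightarrow\ S\subset P_k.
\end{equation}
Indeed, in the first case $S$ meets the class of $[k-1,k-1]$ modulo $k$, necessarily at a point $[a,b]$ with $a,b\geq k-1$, and \eqref{young} applies. In the second case the points of $S$ are distinct modulo $k$, while a point outside $P_k$ would give $k+1$ consecutive points in a row or column.

Let $k<l$ be admissible. Modulo $k$ the square $P_l$ has a class with at least four points and a class with $\lfloor l/k\rfloor^2$ points. If $P_l\subset S$, the first class forces $N>3k^2$. If $S\subset P_l$, the second forces $N<(\lfloor l/k\rfloor^2+1)k^2$. So both ranges
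$$
{\rm(I)}\quad l^2\leq N\leq3k^2,\qquad\qquad{\rm(II)}\quad(\lfloor l/k\rfloor^2+1)k^2\leq N\leq l^2
$$
are impossible. We use these pairs:
\begin{center}
\begin{tabular}{ccc|ccc}
$(k,l)$ & type & $N$ & $(k,l)$ & type & $N$\\ \hline
$(2,3)$ & II & 8--9 & $(11,16)$ & I & 256--363\\
$(2,3)$ & I & 9--12 & $(16,19)$ & I & 361--768\\
$(3,4)$ & I & 16--27 & $(23,27)$ & I & 729--1587\\
$(4,7)$ & II & 32--49 & $(31,32)$ & I & 1024--2883\\
$(3,8)$ & II & 45--64 & $(47,49)$ & I & 2401--6627\\
$(7,8)$ & I & 64--147 & $(79,81)$ & I & 6561--18723\\
$(9,11)$ & I & 121--243 & $(127,128)$ & I & 16384--48387\\
$(9,16)$ & II & 162--256 & & &
\end{tabular}
\end{center}
For larger $N$ we need a known version of Bertrand's postulate.

\begin{ter}[Molsen \cite{Mol}]
For every integer $x\geq118$ there are primes of each of the forms $12j+1$, $12j+5$, $12j+7$, $12j+11$ between $x$ and $4x/3$.
\end{ter}

If $N>48387$, take $x=\lceil\sqrt{N/3}\,\rceil$. Then $4x/3\leq\sqrt N$, and the primes of the forms $12j+7$ and $12j+11$ give a range (I) containing $N$. Three cases remain.

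\emph{$N=5$.} By \eqref{young} and \eqref{sandwich}, $S$ consists of $P_2$ and one of $-1,-i$. The difference between this point and $1+i$ is a prime of norm $5$, which is impossible.

\emph{$13\leq N\leq15$.} Here $P_3\subset S\subset P_4$, and at most three points of $P_4$ are missing. By \eqref{young}, $S$ contains $[3,0]$, $[0,3]$ and one of $[1,3]$, $[3,1]$; by symmetry let it be $[1,3]$. Then $S$ contains the four points $2$, $-1+i$, $1+2i$, $-i$, which are congruent modulo $2+i$. This requires $N\geq16$.

\emph{$28\leq N\leq31$.} Here $S\subset P_7$. The class of $-i$ modulo $3$ meets $P_7$ in the points $[a,b]$ with $a\in\{0,5,6\}$, $b\in\{2,3\}$. At least three of them lie in $S$, so $[5,2]\in S$. In the same way $[2,5]\in S$, and also $[2,2]\in S$. These points are $3-i$, $-1+3i$, $-1-i$, and they are congruent modulo $4$. This requires $N\geq33$.

This completes the proof of Theorem \ref{T1}.

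\section{Proof of Theorem \ref{T2}}

As in \cite{FS}, we first enclose $S$ in a box of size $O(N)$ and then replace it by a continuous object. In \cite{FS} the box is obtained for number fields from linear forms in logarithms, and the contradiction comes from the regularity of measures of minimal energy. Here the box is obtained combinatorially, and the contradiction comes from the zeros of the zeta function.

Embed $A$ in $G=\prod_{v\in\Sigma}K_v$ and extend $\|\cdot\|$ to $G$. Implied constants may depend on $A$.

\begin{opr}
A \emph{box} is a set $\{y\in G:|y-z|_v\leq R_v\text{ for all }v\in\Sigma\}$, where $z\in G$ and $R_v>0$. Its \emph{size} is $\prod R_v$.
\end{opr}

The following facts are standard, see \cite{Weil}.

\begin{prop}
1) $A$ is a discrete subgroup of $G$ with a bounded fundamental domain $\Phi$. We normalize the Haar measure so that $\Phi$ has measure $1$.

2) The class group of $A$ is finite. For any $R_v>0$ there is a unit $\eps$ with $|\eps|_vR_v\asymp(\prod_w R_w)^{1/r}$ for all $v\in\Sigma$.

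3) We have $|x+y|_v\leq4\max(|x|_v,|y|_v)$. For $\lambda\geq1$, a ball of radius $\lambda R$ in $K_v$ is covered by $O(\lambda)$ balls of radius $R$. A box of size $B$ contains $O(B+1)$ points of $A$.
\end{prop}

We write $\diam_v$ and $\dist_v$ for diameters and distances with respect to $|\cdot|_v$.

\begin{lem}\label{comb}
There is $m=m(A)$ with the following property. If $X,Y\subset A$ are sets of $m$ elements and $\|x-y\|\leq B$ for all $x\in X$, $y\in Y$, then $X$ or $Y$ has a subset $Z$ of $2r+1$ elements with $\prod_v\diam_vZ\leq8^rB$.
\end{lem}

\begin{proof}
Fix a place $v$ and $s\geq2$, and suppose that $X$ and $Y$ are large in terms of $s$. Among all $s$-element subsets of $X$ and of $Y$ take one of the least $v$-diameter $\rho$; say it is $X'\subset X$. The points at $v$-distance less than $\rho$ from $X'$ lie in a ball of radius $4\rho$. This ball is covered by $O(1)$ sets of diameter less than $\rho$, each containing fewer than $s$ points of $Y$. So there is an $s$-element set $Y'\subset Y$ with $\dist_v(X',Y')\geq\diam_vX'$. This inequality survives passing to subsets. Treating the places in turn, we may assume that $X$ and $Y$ are still as large as we wish and that for each $v\in\Sigma$
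\begin{equation}\label{sep}
\diam_vX\leq\dist_v(X,Y)\quad\text{or}\quad\diam_vY\leq\dist_v(X,Y).
\end{equation}

Fix $x_0\in X$, $y_0\in Y$ and put $k=2r+1$. By repeated use of the Erd\H os--Szekeres theorem on monotone subsequences, choose distinct $x_1,\dots,x_k\in X$ and distinct $y_1,\dots,y_k\in Y$ such that all the sequences $|x_j-y_0|_v$ and $|x_0-y_j|_v$ are monotone in $j$. If the first inequality in \eqref{sep} holds at $v$, then
$$
\diam_v\{x_j\}\leq\min_j|x_0-y_j|_v,\qquad\diam_v\{y_j\}\leq4\max_j|x_0-y_j|_v,
$$
and $|x_0-y_j|_v\leq4|x_j-y_j|_v$. The minimum and the maximum are attained at the two ends, so
$$
\diam_v\{x_j\}\cdot\diam_v\{y_j\}\leq64\,|x_1-y_1|_v\,|x_k-y_k|_v.
$$
By symmetry this also follows from the second inequality in \eqref{sep}. The product of the right-hand sides over $v$ is at most $64^rB^2$, so one of the two sets will do.
\end{proof}

\begin{lem}\label{pairs}
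Let $B\geq1$, and suppose that $pN^2$ pairs $(x,y)\in S^2$ satisfy $\|x-y\|\leq B$. Then some box of size $B$ contains $\gg p^{m^2}N$ points of $S$. In particular, $p\ll(B/N)^{1/m^2}$.
\end{lem}

\begin{proof}
Let $M\geq1$ be the largest number of points of $S$ in a box of size $B$. We count the tuples $(x_1,\dots,x_m,y_1,\dots,y_m)\in S^{2m}$ with all $\|x_i-y_j\|\leq B$. By two applications of H\"older's inequality there are at least $p^{m^2}N^{2m}$ of them. Only $O(N^{2m-1})$ have a repeated entry.

Any other tuple contains a set $Z$ as in Lemma \ref{comb}. Its $r$ diameters are attained on at most $2r$ points, so one point $z\in Z$ can be removed without changing them. Then $z$ lies in a box of size at most $8^rB$ determined by the other points of $Z$. Once the positions of $Z$ and $z$ in the tuple and all the other entries are fixed, there are $O(M)$ choices for $z$. Hence $p^{m^2}N^{2m}\ll MN^{2m-1}$. Finally, $M\ll B$.
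\end{proof}

\begin{lem}\label{box}
Fix $C$. Let $N$ be large and $U_S(x)\leq N(\log N+C)$ for all $x\in S$. Then, after a translation and multiplication by a unit, $|x|_v\ll_C N^{1/r}$ for all $x\in S$ and $v\in\Sigma$.
\end{lem}

\begin{proof}
For distinct $x,y\in S$ write $\log(\|x-y\|/N)=w^+(x,y)-w^-(x,y)$, the difference of the positive and negative parts. Then $w^-\leq\log N$, and the hypothesis says that
\begin{equation}\label{pm}
\sum_yw^+(x,y)\leq\sum_yw^-(x,y)+O(N)\qquad(x\in S).
\end{equation}
By Lemma \ref{pairs}, $w^->u$ for $O(e^{-u/m^2}N^2)$ pairs. So $\sum_{x,y}w^-\ll N^2$, and then $\sum_{x,y}w^+\ll N^2$. Thus half of the pairs satisfy $\|x-y\|\ll N$, and by Lemma \ref{pairs} a box of size $O(N)$ contains $\gg N$ points of $S$. Multiplying by a unit and subdividing, we may assume that all its radii equal $R=N^{1/r}$. Let $z$ be its center and put
$$
h(x)=\max_v\log^+(|x-z|_v/R).
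$$
For any $x$, $v$, $\eta>0$ and $j\geq0$, Proposition 1 gives
\begin{equation}\label{slab}
\#\{y\in A:\ h(y)\leq j,\ |x-y|_v\leq\eta R\}\ll\eta e^{rj}N+1.
\end{equation}

Take $j=0$ and a small constant $\eta$. For every $x\in S$ there remain $\gg N$ points $y\in S$ with $h(y)=0$ and $|x-y|_v>\eta R$ for all $v$. For them $|x-y|_v\gg\max(R,|x-z|_v)$, so $\|x-y\|\gg e^{h(x)}N$. Therefore
\begin{equation}\label{height}
Nh(x)\ll N+\sum_yw^+(x,y).
\end{equation}
Summing over $x$ we get $\sum_{x\in S}h(x)\ll N$.

Now fix $x\in S$. If $w^-(x,y)>u>0$, then $|x-y|_v\leq e^{-u/r}R$ for some $v$. By \eqref{slab} with $j=u/(2r^2)$, the number of such $y$ is at most
$$
\#\{y\in S:h(y)>u/(2r^2)\}+O(e^{-u/(2r)}N+1).
$$
Integration over $0<u\leq\log N$ gives $\sum_yw^-(x,y)\ll N$. By \eqref{pm} and \eqref{height}, $h(x)\ll1$. It remains to translate a point of $S$ to the origin.
\end{proof}

Our next aim is to express the energy through the zeta function $\zeta_A(s)=\sum_\fa\|\fa\|^{-s}$. It differs from $\zeta_K$ by finitely many Euler factors, so it has the same zeros in $\Re s>0$. Define $\gamma$ by
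$$
-\zeta_A'(s)/\zeta_A(s)=(s-1)^{-1}-\gamma+O(s-1).
$$
For a number field let $\Gamma=(0,\infty)$, $d^\times t=dt/t$ and $\omega=0$. For a function field let $\Gamma=q^{\Z}$, let $d^\times t$ give mass $\log q$ to each point, and let $\omega=\frac12\log q$. In both cases, as $s\to1^+$,
$$
\int_{t<1}t^{s-1}\dt=\frac1{s-1}-\omega+o(1),\qquad\int_{t\geq1}t^{1-s}\dt=\frac1{s-1}+\omega+o(1).
$$
The prime ideal theorem with its usual error term (see \cite{IK,Rosen}) gives
\begin{equation}\label{mertens}
\sum_{\|\fq\|\leq x}\frac{\Lambda(\fq)}{\|\fq\|}=\int_{1\leq t\leq x}\dt-\gamma-\omega+o(1).
\end{equation}
The constant is identified by Abel summation as the limit of $-\zeta_A'(s)/\zeta_A(s)-\int_{t\geq1}t^{1-s}\dt$. In particular, $F(N-1)\leq N(\log N+O(1))$.

For $\Re s>1$ put
$$
Z_N(s)=\int_\Gamma\phi(N/t)\,t^{s+1}\dt.
$$
In a number field, the identity $\phi(x)=2\sum_{k\geq1}\max(x-k,0)$ for $x\geq0$ gives
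\begin{equation}\label{Znum}
N^{-1-s}Z_N(s)=\frac{2\zeta(s)}{s(s+1)},
\end{equation}
where $\zeta$ is Riemann's function. In a function field write $N=\lambda q^k$ with $1\leq\lambda\leq q$, and $u=q^{-s}$. Then
\begin{equation}\label{Zfun}
N^{-1-s}Z_N(s)=\frac{\lambda^{-1-s}\log q}{(1-u)(1-qu)}\,\Psi_\lambda(u),
\end{equation}
where
$$
\Psi_\lambda(u)=(1-u)(1-qu)\sum_{j\geq0}\phi(\lambda q^j)q^{-j}u^j.
$$

\begin{lem}\label{zeros}
The function $\Psi_\lambda$ is holomorphic in $|u|<q$ and depends continuously on $\lambda\in[1,q]$. It has at most one zero, counted with multiplicity, on the circle $|u|=q^{-1/2}$.
\end{lem}

\begin{proof}
The first claims follow from
$$
\Psi_\lambda(u)=\lambda^2(1-u)-\lambda(1-qu)+(1-u)(1-qu)\sum_{j\geq0}b(\lambda q^j)q^{-j}u^j.
$$
Since $\Psi_1(u)=(q-1)u$, we may take $\lambda>1$. Write $\Psi_\lambda=\sum p_ju^j$ and $\beta(x)=q^2b(x)-b(qx)$. Then $p_0=\phi(\lambda)\geq2(\lambda-1)$, and
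$$
p_j=q^{-j}\bigl(q\beta(\lambda q^{j-2})-\beta(\lambda q^{j-1})\bigr)\qquad(j\geq2).
$$
The function $\beta$ has period $1$, and on $[0,1]$ it is the piecewise linear interpolant of $q^2x(1-x)$ at the multiples of $1/q$. So it is a concave non-decreasing function of the distance from $x$ to $\Z$, vanishing at $0$. Hence $\beta(qx)\leq q\beta(x)$, and $p_j\geq0$ for $j\geq2$. The sum of these coefficients telescopes:
$$
\sum_{j\geq2}p_j=\beta(\lambda)/q\leq qb(\lambda)\leq q(\lambda-1).
$$

Suppose that $u_1,u_2$ are two zeros on the circle, equal in the case of a multiple zero. The divided difference of $\Psi_\lambda(u)/u$ at $u_1,u_2$ vanishes, that is,
$$
\frac{p_0}{u_1u_2}=\sum_{j\geq2}p_j\sum_{k=0}^{j-2}u_1^ku_2^{j-2-k}.
$$
For $j\geq2$ we have $(j-1)q^{1-j/2}\leq(j-1)2^{1-j/2}\leq3/2$. Therefore
$$
2(\lambda-1)\leq p_0\leq\sum_{j\geq2}(j-1)q^{-j/2}p_j\leq\tfrac32(\lambda-1),
$$
a contradiction.
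\end{proof}

The next lemma uses the unfolding of zeta integrals due to Hecke and Tate. For rings of integers of number fields, the asymptotic formula for $I_N$ in its proof is that of \cite{BFS}.

\begin{lem}\label{mellin}
Let $|x|_v\ll N^{1/r}$ for all $x\in S$ and $v\in\Sigma$. Put $\Omega=S+\Phi$ and
$$
H(s)=\int_\Omega\int_\Omega\|x-y\|^{s-1}dx\,dy\qquad(\Re s>0).
$$
There are a constant $\kappa=\kappa(A)>0$ and a function $E\geq0$ on $\Gamma$ such that
\begin{equation}\label{main}
M(s):=\int_\Gamma E(t)\,t^s\dt=\kappa\zeta_A(s)H(s)-Z_N(s),
\end{equation}
where the integral converges for all $\Re s>0$. Moreover,
$$
M(1)\leq I(S)-I_N+o(N^2),\qquad M(\sigma)\ll_\sigma N^{1+\sigma}\quad(0<\sigma<1).
$$
\end{lem}

\begin{proof}
The set $\Omega$ has measure $N$. Let $g(a)$ be the measure of $\Omega\cap(\Omega+a)$. This function is continuous, is at most $N$, has integral $N^2$, and is supported in a box centered at $0$ with radii $O(N^{1/r})$. Hence $H(s)=\int_Gg(a)\|a\|^{s-1}da$ is holomorphic in $\Re s>0$, and $H(\sigma)\ll_\sigma N^{1+\sigma}$.

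Consider the lattices $L=x\fa\subset G$, where $x\in G^\times$ and $\fa$ is a fractional ideal. They form a group $\mathcal L$, the quotient of the idele class group by the local units outside $\Sigma$. The covolume $t(L)=\|x\|\,\|\fa\|$ maps $\mathcal L$ onto $\Gamma$ with compact kernel \cite{Weil}. Let $dL$ be the Haar measure made of $d^\times t$ and the probability measure on the kernel. For $t(L)=t$, the integer-valued function $\nu(y)=|\Omega\cap(y+L)|$ has mean $N/t$ on $G/L$. By Jensen's inequality
$$
\theta(L):=\sum_{a\in L\setminus0}g(a)=\int_{G/L}\nu(\nu-1)\,dy\geq t\,\phi(N/t).
$$
Let $E(t)\geq0$ be the average of $\theta(L)-t\phi(N/t)$ over the lattices of covolume $t$.

The pairs $(L,a)$ with $a\in L\setminus0$ correspond bijectively, by $L=a\fa^{-1}$, to the pairs $(\fa,a)$ with $\fa$ a non-zero integral ideal and $a\in G^\times$. For fixed $\fa$ the map $a\mapsto a\fa^{-1}$ is a covering of a coset of the open subgroup $G^\times/A^\times$ of $\mathcal L$. It pulls $dL$ back to $\kappa\,da/\|a\|$, with $\kappa$ independent of $\fa$. So for $\Re s>1$
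$$
\int_{\mathcal L}\theta(L)\,t(L)^s\,dL=\kappa\sum_\fa\|\fa\|^{-s}\int_Gg(a)\|a\|^{s-1}da,
$$
which is \eqref{main} in this half-plane.

Non-zero elements of $L$ have norm at least $t(L)$, so $E(t)=0$ for large $t$. By part 2 of Proposition 1, $L$ has a fundamental domain with all diameters $O(t(L)^{1/r})$. Thus, for fixed $S$, the Riemann sums $t(L)\theta(L)$ tend to $\int g=N^2$ uniformly as $t(L)\to0$. It follows that $E(t)=o(1/t)$ as $t\to0$, and $(s-1)M(s)\to0$ as $s\to1^+$. So the right-hand side of \eqref{main} has no pole at $1$, and by \eqref{Znum}, \eqref{Zfun} it has no singularities on $(0,\infty)$. By Landau's theorem on transforms of non-negative functions, the integral converges and \eqref{main} holds for $\Re s>0$. The bound for $M(\sigma)$ now follows from the bound for $H(\sigma)$ and \eqref{Znum}, \eqref{Zfun}.

It remains to estimate $M(1)$. The function $\psi(x)=x^2\phi(1/x)=1-x+x^2b(1/x)$ is Lipschitz, tends to $1$ at $0$ and vanishes for $x\geq1$. Put $J=\int_{t\geq1}\psi(t/N)\dt$. Partial summation in \eqref{mertens} gives
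$$
I_N=N^2\sum_\fq\frac{\Lambda(\fq)}{\|\fq\|}\,\psi\Bigl(\frac{\|\fq\|}N\Bigr)=N^2(J-\gamma-\omega+o(1)).
$$
Also $Z_N(s)=N^2\int_\Gamma\psi(t/N)t^{s-1}\dt$, and $\psi(t/N)=1+O(t/N)$ for $t<1$. Hence
$$
\lim_{s\to1}\Bigl(Z_N(s)-\frac{N^2}{s-1}\Bigr)=N^2(J-\omega)+O(N).
$$
Since $H(1)=N^2$ and the poles cancel, $\kappa\zeta_A(s)=(s-1)^{-1}+\gamma+O(s-1)$. Therefore
$$
M(1)=H'(1)+\gamma N^2-N^2(J-\omega)+O(N)=H'(1)-I_N+o(N^2).
$$

Finally, $H'(1)$ is the sum over $(x,y)\in S^2$ of the means of $\log\|x-y+w-w'\|$ over $w,w'\in\Phi$. If $|x-y|_v\geq N^{1/(2r)}$ for all $v$, this mean is at most $\log\|x-y\|+o(1)$. There are $O(N^{2-1/(2r)})$ other pairs by Proposition 1, and for them the mean is at most $O(\log N)$. All terms of $I(S)$ are non-negative, so $H'(1)\leq I(S)+o(N^2)$.
\end{proof}

Now suppose that Theorem \ref{T2} fails. By Lemma \ref{vol} there is a sequence of sets with $N\to\infty$ and $I(S)-I_N=o(N^2)$. If a point $x\in S$ has $U_S(x)>F(|S|-1)+|S|$, remove it. This decreases the non-negative number $I(S)-I_{|S|}$ by more than $2|S|$. So the removals stop before half of the points are gone, and we may assume that our sets satisfy the hypothesis of Lemma \ref{box}. Translations and units do not change the energy, so Lemma \ref{mellin} applies and gives $M(1)=o(N^2)$.

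As $E\geq0$, we have $|M(s)|\leq M(\Re s)$. For $0<\sigma_0<1$ and $\sigma=\alpha\sigma_0+1-\alpha$ with $0<\alpha<1$, H\"older's inequality gives
$$
N^{-1-\sigma}M(\sigma)\leq\bigl(N^{-1-\sigma_0}M(\sigma_0)\bigr)^\alpha\bigl(N^{-2}M(1)\bigr)^{1-\alpha}.
$$
Hence $N^{-1-s}M(s)\to0$ locally uniformly in the strip $0<\Re s<1$. In the function field case pass to a subsequence along which $\lambda$ converges. Then $N^{-1-s}Z_N(s)$ tends to a function $Z(s)$ of the form \eqref{Znum} or \eqref{Zfun}. By \eqref{main}, $Z$ is a locally uniform limit of holomorphic multiples of $\zeta_A$. So \emph{every zero of $\zeta_K$ in the strip is a zero of $Z$ of at least the same multiplicity.}

If $K$ is a number field of degree $d$, the number of zeros of $\zeta_K$ in the strip with $|\Im s|\leq X$ is asymptotic to $\frac d\pi X\log X$ \cite[Ch.~5]{IK}. By \eqref{Znum} the count for $Z$ is the one for $d=1$, so $K=\Q$. If $K$ is a function field of genus $g_K$, then by Weil's theorem $\zeta_K$ has $2g_K$ zeros on the circle $|u|=q^{-1/2}$ \cite[Ch.~5]{Rosen}. Lemma \ref{zeros} gives $g_K=0$, and a field of genus zero over $\F_q$ is rational. Both conclusions contradict the hypothesis, and Theorem \ref{T2} follows.

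\section{Examples of universal sets}

Here we prove Theorem \ref{T3}, so $K=\F_q(T)$.

Let $D$ be an effective divisor supported on $\Sigma$, and let $L(D)\subset A$ be its Riemann--Roch space. For a prime power $\fq$, viewed as a divisor, the map $L(D)\to A/\fq$ has kernel $L(D-\fq)$, of dimension $\max(\deg D-\deg\fq+1,0)$. So this map is injective or surjective. By Lemma \ref{vol}, $L(D)$ is an optimal set of $q^{\deg D+1}$ elements.

If $\Sigma$ contains a place of degree one, choose $T$ so that this place is $\infty$. Then $A$ is a localization of $\F_q[T]$. By Lemma \ref{vol}, Bhargava's ordering \cite{Bh} of $\F_q[T]$ is a simultaneous P-ordering of $A$ as well.

Now let all places of $\Sigma$ have degree at least two. They correspond to monic irreducible polynomials $P_v$.

\begin{lem}\label{prime}
Fix $0<\eta<1$. If $z\in G$ and $\|z\|$ is large enough, there is a prime element $\pi\in A$ with $|\pi-z|_v\leq\eta|z|_v$ for all $v\in\Sigma$. In particular, $\|\pi\|=\|z\|$.
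\end{lem}

\begin{proof}
Take $h=\prod P_v^{a_v}$, $a_v\in\Z$, such that $|hz|_v=1$ for all $v\in\Sigma$. Then $\|z\|=q^{\deg h}$. Fix $e$ with $q^{-e}\leq\eta$. Each reduced class modulo the fixed polynomial $\prod P_v^e$ contains irreducible polynomials of every large degree \cite[Ch.~4]{Rosen}. Choose an irreducible $f$ with $\deg f=\deg h$ and $f\equiv hz\pmod{P_v^e}$ for all $v$, and put $\pi=f/h$.
\end{proof}

Suppose that $S$ is $n$-optimal, where $n=q^m$ is large. We are going to show that $S$ is close to a product set. Every norm $\|\fq\|\leq n$ divides $n$. Counting points in residue classes, we get
\begin{gather*}
F(n-1)\leq U_S(x)\leq F(n)\quad(x\in S),\qquad U_S(x)\geq F(n)\quad(x\in A\setminus S),\\
\sum_{x\in S}\bigl(U_S(x)-F(n-1)\bigr)=\sum_{\|\fq\|\leq n}\Lambda(\fq)\Bigl(\frac n{\|\fq\|}+1\Bigr)\ll N\log N.
\end{gather*}
Also $F(n)-F(n-1)\geq\sum_{\|\fq\|=n}\Lambda(\fq)\sim n\log q$. Put $a=F(n-1)/N$ and $\delta=1/(5r+5)$. Then $U_S/N\geq a$ on $A$, and $U_S/N\geq a+\frac12$ on $A\setminus S$. All but $O(\log N)$ points of $S$ satisfy $U_S/N\leq a+\delta$; call them \emph{typical}.

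By Lemma \ref{box} we may assume that $S$ lies in the box $Q$ with center $0$ and all radii equal to some $R\asymp N^{1/r}$. For $y\in K_v$ with $|y|_v\leq R$ put
$$
f_v(y)=\frac1N\sum_{x\in S}\log\max(|y-x|_v,\eta R).
$$
For $y\in A\cap Q$ and $u\geq0$ there are $O(e^{-u}\eta N+1)$ points $x\in S$ with $|y-x|_v\leq e^{-u}\eta R$. Also $|y-x|_v\geq R^{1-r}$ for $x\neq y$. So the truncation at $\eta R$ increases the potential by $O(\eta N+\log N)$, and we can fix a small $\eta>0$ such that for large $N$
$$
U_S(y)/N\leq\sum_vf_v(y)\leq U_S(y)/N+\delta\qquad(y\in A\cap Q).
$$

Divide $Q$ into \emph{cells}, the boxes with all radii $\eta R$. Each $f_v$ is constant on cells, and for large $N$ each cell contains many points of $A$. Hence the minima $\mu_v=\min f_v$ satisfy $\sum\mu_v\geq a$. A typical point $x$ has $\sum f_v(x)\leq a+2\delta$. So $\sum\mu_v\leq a+2\delta$, and $x$ lies in
$$
W=\prod_vW_v,\qquad W_v=\{y:f_v(y)\leq\mu_v+2\delta\}.
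$$
On $A\cap W$ we have $U_S/N\leq a+(2r+2)\delta<a+\frac12$. Therefore $A\cap W\subset S$.

Let $W'$ be the smallest box containing $W$. Its radii are $\diam_vW_v$, and its size $B$ is a power of $q$. By Riemann--Roch it contains at most $\max(qB,1)$ points of $A$. It contains all typical points, so $qB\geq n$.

Given $x\in S$, choose $y\in W$ with every $|x-y|_v$ as large as possible; then $|x-y|_v\geq\diam_vW_v$. Lemma \ref{prime} gives a prime $\pi$ of norm $\|x-y\|$ such that $x-\pi$ lies in the cell of $y$. In particular, $x-\pi\in A\cap W\subset S$.

First take $x\in W$, so that $\|\pi\|=B$. Shifting $x$ and $x-\pi$ together inside their cells, we get many pairs in $S$ congruent modulo $\pi$. A prime of norm at least $n$ allows at most one such pair. Hence $B=n/q$, and $W'$ contains at most $n$ points of $A$.

So we may now take $x\in S\setminus W'$. Then $|x-y|_v>\diam_vW_v$ at some place $v$. Since $\deg v\geq2$, the ratio is at least $q^2$, and $\|\pi\|\geq q^2B\geq N$. But the points $x$ and $x-\pi$ of $S$ are congruent modulo $\pi$. This contradiction proves Theorem \ref{T3}.

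\section{Proof of Theorem \ref{T4}}

Once $S$ is enclosed in a box, we can use the Fourier-analytic idea by which one shows that a measurable Steinhaus set cannot be bounded (Beck \cite{Beck}; see also \cite{Kol}).

Let $d=[K:\Q]\geq2$. If the first claim fails, there is a sequence of sets with $N\to\infty$ and $\|x-y\|\leq(1+o(1))N$ for all $x,y\in S$. By Lemma \ref{box} we may assume that $|x|_v\ll N^{1/r}$ on $S$. Put $\Omega=S+\Phi$. For $w\in\Phi-\Phi$ we have $|x-y+w|_v\leq|x-y|_v+O(N^{1/(2r)})$, so $\|x-y+w\|\leq\|x-y\|+o(N)$. Thus there is $B=(1+o(1))N$ exceeding the norms of all elements of $\Omega-\Omega$.

Fix a non-trivial character $\chi$ of $G/A$. Let $a\in A\setminus0$, and let $\xi\in G$ satisfy $\|\xi\|=\|a\|/B$. The lattice $L=a\xi^{-1}A$ has covolume $B$, and its non-zero elements have norm at least $B$. So $\Omega$ injects into $G/L$, and its complement there has measure $B-N$. The character $y\mapsto\chi(\xi y)$ of $G/L$ is non-trivial, hence
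\begin{equation}\label{fourier}
\Bigl|\int_\Omega\chi(\xi y)\,dy\Bigr|\leq B-N=o(N).
\end{equation}

Choose $\xi_1\in G$ with $\|\xi_1\|=1/B$ and all $|\xi_1|_v\asymp N^{-1/r}$. We take the non-archimedean components small enough that they do not affect $\chi(\xi_1y)$ for $y\in\Omega$. Let $\xi_\tau$ be obtained by multiplying the archimedean components by $\tau>0$. Then $\|\xi_\tau\|=\tau^d/B$, and $\chi(\xi_\tau y)=e^{i\tau\ell(y)}$ on $\Omega$, where $\ell$ is real and $|\ell|\leq C$ with $C$ independent of $N$. The entire functions
$$
h_N(\tau)=\frac1N\int_\Omega e^{i\tau\ell(y)}dy
$$
satisfy $h_N(0)=1$ and $|h_N(\tau)|\leq e^{C|\tau|}$. A subsequence converges to an entire function $h$ with the same two properties. By Jensen's formula $h$ has $O(X)$ zeros in $|\tau|\leq X$.

On the other hand, by \eqref{fourier} the function $h$ vanishes at $\|a\|^{1/d}$ for every $a\in A\setminus0$. There are $\gg X^d/\log X$ principal prime ideals of norm at most $X^d$, and at most $d$ of them have the same norm. Since $d\geq2$, this is a contradiction.

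Finally, let $a_0,a_1,\dots$ be a Schinzel sequence. Its terms are distinct. For $j<k$ we have $\|a_j-a_k\|\leq k$, since otherwise two of the first $\|a_j-a_k\|$ terms would be congruent modulo $a_j-a_k$. For large $N$ the set $\{a_0,\dots,a_{N-1}\}$ contradicts what we have just shown. This proves Theorem \ref{T4}.

\medskip
We have not computed the constants in Theorems \ref{T2}--\ref{T4}. The threshold in Theorem \ref{T2} cannot depend on the degree of a number field alone: if all rational primes up to $n$ split completely in $K$, then $\{0,1,\dots,n\}$ is $n$-optimal by Lemma \ref{vol}. The proof of Theorem \ref{T4} needs an archimedean place, and so leaves the following open.

\begin{quest}
Let $K$ be a function field and suppose that $A$ has a Schinzel sequence. Must $A$ be a localization of $\F_q[T]$?
\end{quest}

\begin{thebibliography}{99}
\bibitem{Adam} D. Adam. \textit{Simultaneous orderings in function fields.} J. Number Theory, 112 (2005), 287--297.
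\bibitem{Beck} J. Beck. \textit{On a lattice point problem of H. Steinhaus.} Studia Sci. Math. Hungar., 24 (1989), 263--268.
\bibitem{Bh} M. Bhargava. \textit{P-orderings and polynomial functions on arbitrary subsets of Dedekind rings.} J. Reine Angew. Math., 490 (1997), 101--127.
\bibitem{BFS} J. Byszewski, M. Fr\k{a}czyk, A. Szumowicz. \textit{Simultaneous $p$-orderings and minimising volumes in number fields.} J. Number Theory, 173 (2017), 478--511; arXiv:1506.02696.
\bibitem{FS} M. Fr\k{a}czyk, A. Szumowicz. \textit{On the optimal rate of equidistribution in number fields.} arXiv:1810.11110.
\bibitem{IK} H. Iwaniec, E. Kowalski. \textit{Analytic number theory.} AMS, 2004.
\bibitem{Kol} M. N. Kolountzakis. \textit{The study of translational tiling with Fourier analysis.} In: Fourier analysis and convexity, Birkh\"auser, 2004, 131--187.
\bibitem{Mol} K. Molsen. \textit{Zur Verallgemeinerung des Bertrandschen Postulates.} Deutsche Math., 6 (1941), 248--256.
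\bibitem{Rosen} M. Rosen. \textit{Number theory in function fields.} Springer, 2002.
\bibitem{Sz} A. Szumowicz. \textit{Simultaneous $\mathfrak p$-orderings and equidistribution.} arXiv:2207.08233.
\bibitem{VP} V. V. Volkov, F. V. Petrov. \textit{On the interpolation of integer-valued polynomials.} J. Number Theory, 133 (2013), 4224--4232; arXiv:1108.3212.
\bibitem{Weil} A. Weil. \textit{Basic number theory.} Springer, 1967.
\bibitem{Wood} M. Wood. \textit{P-orderings: a metric viewpoint and the non-existence of simultaneous orderings.} J. Number Theory, 99 (2003), 36--56.
\end{thebibliography}
\end{document}
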